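\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\newcommand{\GG}{{\cal G}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\vf}{\varphi}

\title{A dichotomy for $5$-list-coloring in minor-closed classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of coloring from lists of size five in every minor-closed class of graphs.
The problem is NP-complete if the class contains all apex graphs, or if for some connected graph $F$ that is not
$5$-choosable, it contains every planar graph with a copy of $F$ glued to each vertex.
In all other classes the problem can be solved in polynomial time, even if a subgraph with a bounded number
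of components is precolored. The same condition governs the structure of critical graphs:
their tree-width is $O(\log n)$ in the tractable classes, while each of the remaining classes contains
critical graphs of tree-width $\Omega(\sqrt n)$.
\end{abstract}

\section{List colorings in minor-closed classes}

All graphs in this paper are finite and simple. A \emph{list assignment} $L$ for a graph $G$ gives each vertex $v$
a set $L(v)$ of colors, and an \emph{$L$-coloring} is a proper coloring of $G$ in which each vertex receives a color
from its list. The graph is \emph{$k$-choosable} if such a coloring exists whenever all lists have size at least $k$.
We call $G$ \emph{critical} if for some assignment $L$ of lists of size at least five, $G$ has no $L$-coloring but all its
proper subgraphs have one. In the \emph{$5$-list-coloring problem}, we are given a graph with lists of size exactly five,
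and we ask whether it can be colored from them.

For planar graphs the answer is always yes, by a theorem of Thomassen~\cite{thom94}. Lists of size four do not suffice,
as Voigt~\cite{voigt} showed. Much of the later work asks how far one can move away from the plane and keep
the problem under control. Thomassen~\cite{thom97} proved that each surface carries only finitely many
obstructions to ordinary $5$-colorability, and Postle and Thomas~\cite{hyperb} proved the same for lists
(see also Kawarabayashi and Mohar~\cite{kawmoh}). Dvo\v{r}\'ak, Lidick\'y, Mohar and Postle~\cite{dlmp}
answered a question of Albertson~\cite{alb} by showing that distant vertices of a planar graph may be precolored.
Along the way, they bounded the size of the obstructions to extending a precoloring of a connected subgraph.
Dvo\v{r}\'ak and Kawarabayashi~\cite{dvokaw} gave algorithms for list-coloring and precoloring extension on surfaces.
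These results lead to the following question.

\begin{problem}\label{prob-main}
In which minor-closed classes can the $5$-list-coloring problem be solved in polynomial time?
\end{problem}

Five is the smallest list size for which this question is of interest. With lists of size three or four, the problem is
NP-complete for planar graphs, while a minor-closed class that misses a planar graph has bounded tree-width~\cite{rs5}.

The closest earlier work is that of Dvo\v{r}\'ak and Thomas~\cite{dvotho}. A graph is \emph{apex} if deleting one of its vertices
leaves a planar graph. They proved that for every apex graph $H$, the $5$-list-coloring problem can be solved
in polynomial time for $4$-connected graphs with no $H$ minor. They also proved that for some apex graph $H$, it is NP-complete
for $3$-connected graphs with no $H$ minor. Thus excluding an apex graph is not enough, and since $4$-connectivity is lost
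when taking minors, Problem~\ref{prob-main} is left open. We give a complete answer.

To \emph{glue} a graph $F$ with a root $r\in V(F)$ to a vertex $v$ of another graph means to add a new copy of $F$ and identify
its root with $v$. We write $J\circ(F,r)$ for the result of gluing $(F,r)$ to every vertex of a graph $J$.

\begin{definition}[Wild and tame classes]
A minor-closed class $\GG$ is \emph{wild} if
\begin{itemize}
\item[{\rm (W1)}] $\GG$ contains all apex graphs, or
\item[{\rm (W2)}] for some connected graph $F$ that is not $5$-choosable and some $r\in V(F)$, we have
$J\circ(F,r)\in\GG$ for every planar graph $J$.
\end{itemize}
Otherwise, $\GG$ is \emph{tame}.
\end{definition}

It is easy to encode hard problems in a wild class. Our main result is that there is no other source of hardness.

\begin{theorem}\label{thm-main}
Let $\GG$ be a minor-closed class. The $5$-list-coloring problem for graphs in $\GG$ can be solved in polynomial time
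if $\GG$ is tame, and it is NP-complete if $\GG$ is wild.
\end{theorem}

The two cases are also separated by a structural gap, which does not depend on any assumption from complexity theory.
We denote the tree-width of $G$ by $\tw(G)$.

\begin{theorem}\label{thm-crit}
For every minor-closed class $\GG$ there exists $c>0$ such that the following holds.
\begin{itemize}
\item If $\GG$ is tame, then every critical graph $G\in\GG$ satisfies $\tw(G)\le c\log|V(G)|$.
\item If $\GG$ is wild, then it contains arbitrarily large critical graphs $G$ with $\tw(G)\ge c\sqrt{|V(G)|}$.
\end{itemize}
\end{theorem}

The algorithm also handles precolored connected subgraphs of any size, the setting studied for planar graphs in~\cite{dlmp}.

\begin{theorem}\label{thm-precol}
For every tame class $\GG$ and every integer $p\ge0$, there is a polynomial-time algorithm for the following task.
Given $G\in\GG$, an induced subgraph $P$ of $G$ with at most $p$ components, and a list assignment $L$ with lists of size one on $P$
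and of size five elsewhere, find an $L$-coloring of $G$ or decide that none exists.
\end{theorem}

Here is an example. Let $B_t$ consist of $t$ copies of $K_5$ sharing one vertex. This graph is apex.
\v{S}krekovski~\cite{skrek} proved that every graph $F$ that is not $5$-choosable has a $K_5$ minor. Hence, if $F$ is connected
and $J$ is a path on $t$ vertices, then $J\circ(F,r)$ has a $B_t$ minor. It follows that the graphs with no $B_t$ minor form a tame class.

\begin{corollary}
For every $t\ge1$, the $5$-list-coloring problem can be solved in polynomial time for graphs with no $B_t$ minor.
\end{corollary}

For large $t$, this class contains all graphs on a given surface, together with all graphs with no $K_5$ minor.

The positive results follow from one lemma. For $S\subseteq V(G)$, let $N_G(S)$, or just $N(S)$, be the set of vertices outside $S$
with a neighbor in $S$. The set $S$ is \emph{connected} if it is nonempty and $G[S]$ is connected.
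Following Postle~\cite{postle}, we call a nonempty set $S$ \emph{deletable} if $G[S]$ is $L$-colorable for every list assignment $L$ such that
$$|L(v)|\ge 5-|N(v)\setminus S|\qquad\text{for all $v\in S$.}$$
If the vertices of a deletable set $S$ have lists of size at least five, then every coloring of $G-S$ extends to $S$.

\begin{lemma}\label{lemma-key}
There exists an integer $b$ with the following property. For every tame class $\GG$ and every integer $p\ge0$,
there exists $c>0$ such that if $G\in\GG$, $Z$ is a set of at most $p$ vertices of $G$, and $K$ is a component of $G-Z$
with $\tw(K)>c\log|V(G)|$, then some connected set $S\subsetneq V(K)$ is deletable in $G$ and satisfies
$|N(S)|\le b$ and $N(S)\cap Z=\emptyset$.
\end{lemma}

The proof divides $K$ into a grid of large tiles. A tile that is planar near its center contains a deletable set.
This part of the argument follows known lines: exponential growth in critical graphs is central to~\cite{hyperb},
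and the strategy of reducing to logarithmic tree-width comes from~\cite{dvokaw,dvotho}.
The difficulty lies in non-planar pieces attached at three vertices. Such a piece need not be deletable,
and yet it may forbid just one coloring of its neighbors. We show that for lists of size five, this is already
too much. One hundred pieces of this kind can be assembled into a minor that is not $5$-choosable,
and so a class in which they appear throughout a large grid is wild.

We deal with wild classes in Section~\ref{sec-wild}. In Section~\ref{sec-reduce}, we derive Theorem~\ref{thm-precol} from
Lemma~\ref{lemma-key}. Section~\ref{sec-three} describes how the pieces are assembled, and
Section~\ref{sec-key} contains the proofs of Lemma~\ref{lemma-key} and of Theorems~\ref{thm-main} and~\ref{thm-crit}.

Let us point out the limits of these results. The exponent in our running time depends on the class.
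We do not know the minor-minimal graphs that are not $5$-choosable, and use only that there are finitely many.
We also do not classify the classes that are tractable for lists of size six or more, since the assembly in
Lemma~\ref{lemma-plug} is specific to five.

\section{Wild classes}
\label{sec-wild}

In a wild class, we can simulate planar graphs with short lists. The constructions are standard, and hardness in the presence
of apex vertices already appears in~\cite{dvotho}.

\begin{lemma}\label{lemma-simul}
Let $\GG$ be a wild class. Given a planar graph $J$ with an assignment $L$ of lists of size at most three, we can construct in polynomial
time a graph $G\in\GG$ with $J\subseteq G$ and $|V(G)|=O(|V(J)|)$, and an assignment $L'$ of lists of size five, such that
\begin{itemize}
\item $G$ is $L'$-colorable if and only if $J$ is $L$-colorable, and
\item for every $e\in E(J)$, if $J-e$ is $L$-colorable, then $G-e$ is $L'$-colorable.
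\end{itemize}
\end{lemma}

\begin{proof}
Let $k\in\{4,5\}$, and let $F$ be a graph with root $r$ such that $F-r$ is $k$-choosable but $F$ is not.
Fix an assignment $L_0$ of lists of size $k$ from which $F$ cannot be colored.
Enlarge each list $L(v)$ to size $k$ by adding new colors, which we call \emph{dummy}. For each dummy color $\alpha$ in the list of $v$,
glue a copy of $(F,r)$ to $v$. Give the non-root vertices of this copy their lists from $L_0$, with the colors renamed
so that one color of $L_0(r)$ becomes $\alpha$ and all other colors are new.

If $v$ is colored by $\alpha$, then the coloring does not extend to this copy. Any other color of $v$ is absent from the lists of the copy,
and the coloring extends since $F-r$ is $k$-choosable. Let $J_1$ be the resulting graph, in which all lists have size $k$.
Then $J_1$ is colorable if and only if $J$ is $L$-colorable, and the same holds for $J_1-e$ and $J-e$ whenever $e\in E(J)$.

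Suppose that (W2) holds for $(F,r)$. Among the minors of $F$ that are not $5$-choosable, choose a minor-minimal one.
Since $F$ is connected, this minor can be obtained by contracting and deleting edges only. By doing so in every copy of $F$,
we can assume that $F$ itself is minor-minimal, and so $F-r$ is $5$-choosable. Take $k=5$ and $G=J_1$.
To see that $G\in\GG$, add to $J$ one leaf adjacent to $v$ for each copy of $F$ glued to $v$. If $J_2$ denotes the resulting planar graph,
then $G$ is a minor of $J_2\circ(F,r)$.

Suppose now that (W1) holds. Take $k=4$, and let $F$ be a planar graph that is not $4$-choosable~\cite{voigt}, with as few vertices as possible
and with an arbitrary root. Then $J_1$ is planar. Let $G$ consist of five disjoint copies of $J_1$ and a vertex $z$ adjacent to all their vertices,
and regard $J$ as a subgraph of the first copy. Give $z$ a list of new colors $\gamma_1,\ldots,\gamma_5$, and add $\gamma_i$ to all
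lists in the $i$-th copy. A coloring of $G$ that gives $z$ the color $\gamma_i$ yields an $L$-coloring of $J$ from the $i$-th copy.
Conversely, an $L$-coloring of $J$ or $J-e$ extends to the first copy without using $\gamma_1$. We color $z$ by $\gamma_1$,
and color the other four copies using the $5$-choosability of planar graphs.
\end{proof}

\begin{lemma}\label{lemma-wild}
If $\GG$ is wild, then the $5$-list-coloring problem is NP-complete in $\GG$, and for every $m\ge2$, the class $\GG$ contains a critical graph
with $O(m^2)$ vertices and tree-width at least $m$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{lemma-simul}, since $3$-colorability of planar graphs is NP-complete~\cite{gjs}.

For the second, let $J$ be the $m\times m$ grid with edges directed rightwards and downwards, and let $t$ be its only sink.
We use the vertices of $J$ as colors. Let $L(t)$ consist of the in-neighbors of $t$, and for $v\ne t$, let $L(v)$ consist of $v$ and its in-neighbors.
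By induction along the orientation, each vertex $v\neq t$ must receive the color $v$, and then no color is left for $t$.
Hence $J$ is not $L$-colorable.

Given an edge $e$ directed from $v_0$ to $v_1$, extend it to a directed path $v_0v_1\ldots v_j$ with $v_j=t$. Color $v_i$ by $v_{i-1}$ for $1\le i\le j$,
and color every other vertex by itself. Only $v_0$ and $v_1$ share a color, so this is an $L$-coloring of $J-e$.
Let $G$ and $L'$ be given by Lemma~\ref{lemma-simul}. A minimal subgraph of $G$ that is not $L'$-colorable is critical and contains
all edges of $J$, and thus its tree-width is at least $m$.
\end{proof}

\section{Reducing the tree-width}
\label{sec-reduce}

In this section, we show that Lemma~\ref{lemma-key} gives the algorithm. We use the result of Bodlaender et al.~\cite{bodl} that
for an $n$-vertex graph and an integer $w$, one can in time $2^{O(w)}n$ either find a tree decomposition of width at most $5w+4$,
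or conclude that the tree-width exceeds $w$. Given such a decomposition and lists of size at most five, dynamic programming
finds a coloring, or shows that there is none, in time $2^{O(w)}n^{O(1)}$. Both bounds are polynomial when $w=O(\log n)$.

\begin{proof}[Proof of Theorem~\ref{thm-precol}, assuming Lemma~\ref{lemma-key}]
Let $n=|V(G)|\ge2$. Let $b$ be the integer from Lemma~\ref{lemma-key}, let $c$ be the constant that the lemma gives for $\GG$ and $p+b$,
and let $w=\lceil c\log n\rceil$. Contract each component of $P$ to a vertex. Let $G^*\in\GG$ be the resulting graph, let $Z$ be the set
of the new vertices, and let $G'=G^*-Z$. For $v\in V(G')$, let $L'(v)$ be obtained from $L(v)$ by removing the colors of its neighbors in $P$.
If the precoloring of $P$ is not proper, we stop. Otherwise, it suffices to solve the problem for $G'$ and $L'$.
Note that $|L'(v)|=5$ unless $v$ has a neighbor in $Z$.

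Call a connected set $S\subseteq V(G')$ a \emph{candidate} if $|N_{G'}(S)|\le b$. Each candidate is the vertex set of a component of $G'-Y$
for a set $Y$ of size at most $b$, so we can list all candidates in polynomial time. For each candidate $S$, we run the algorithm of~\cite{bodl} on $G'[S]$.
If it returns a tree decomposition, we test whether for every choice of colors for the vertices of $N_{G'}(S)$ from their lists,
$G'[S]$ has an $L'$-coloring with no conflict with these colors. There are at most $5^b$ choices.

If $S$ passes the test, then every $L'$-coloring of $G'-S$ extends to $G'$. In that case we delete $S$ from both $G'$ and $G^*$, and start again.
After at most $n$ deletions, no candidate passes the test. We claim that $\tw(G')\le w$ at this point.

If not, then some candidate induces a subgraph of tree-width greater than $w$, since the vertex set of each component of $G'$ is a candidate.
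Let $S_0$ be a smallest such candidate. The graph $G'[S_0]$ is a component of $G^*-(Z\cup N_{G'}(S_0))$, and $|Z\cup N_{G'}(S_0)|\le p+b$.
By Lemma~\ref{lemma-key}, there is a candidate $S\subsetneq S_0$ that is deletable in $G^*$ and has no neighbor in $Z$.
The choice of $S_0$ gives $\tw(G'[S])\le w$, and so a tree decomposition of $G'[S]$ was found. All lists on $S$ have size five,
and hence $S$ passes the test. This contradiction proves the claim.

We can now solve the problem for $G'$ by dynamic programming. If a coloring exists, we extend it to the deleted sets in reverse order,
using their tree decompositions.
\end{proof}

\section{Forbidding a coloring of three vertices}
\label{sec-three}

We start with a Ramsey-type property of grids. Its proof is the usual argument for finding a homogeneous part of a wall.

\begin{lemma}\label{lemma-ramsey}
For all positive integers $m$ and $s$, there exists $M$ such that whenever each vertex of the $M\times M$ grid is given one of $s$ types,
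the grid contains a subdivision of the $m\times m$ grid whose $m^2$ branch vertices have the same type.
Moreover, each edge is subdivided at least once, and its path leaves both ends in the same directions as the edge itself.
\end{lemma}

\begin{proof}
Let $M_0=1$ and $M_s=m(M_{s-1}+1)$. We show by induction on $s$ that $M_s$ suffices. The rows and columns whose indices are divisible
by $M_{s-1}+1$ cut the rest of the grid into an $m\times m$ array of squares of side $M_{s-1}$.
If one of the squares has no vertex of the $s$-th type, then $s\ge2$ and we apply the induction hypothesis to this square.

Otherwise, choose a vertex of the $s$-th type in each square. Let $v$ be a chosen vertex, and let $v'$ be the one in the next square to the right.
Join them by the path that follows the row of $v$ to the column separating the two squares, then this column to the row of $v'$, and then that row to $v'$.
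Join the vertices in vertically consecutive squares in the same way. These paths are internally disjoint and form the required subdivision.
\end{proof}

A \emph{bad decoration} of a graph $J$ is obtained by gluing to each vertex $v$ of $J$ a connected rooted graph $F_v$ that is not $5$-choosable.
Unlike in (W2), the graphs $F_v$ may differ from each other and may be arbitrarily large.

\begin{lemma}\label{lemma-decor}
If $\GG$ is tame, then there is a planar graph $J$ such that no bad decoration of $J$ belongs to $\GG$.
\end{lemma}

\begin{proof}
Let $\cal F$ be the set of rooted graphs $(F,r)$, up to isomorphism, such that $F$ is minor-minimal among the graphs that are not $5$-choosable.
Each such graph $F$ is connected. Robertson and Seymour~\cite{rs20} proved that the minor relation has no infinite antichain, and so $\cal F$ is finite.
As $\GG$ is tame, for each $(F,r)\in\cal F$ there is a planar graph $J_{F,r}$ with $J_{F,r}\circ(F,r)\notin\GG$.
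Choose $m$ so that all the graphs $J_{F,r}$ are minors of the $m\times m$ grid $W$. Let $M$ be given by Lemma~\ref{lemma-ramsey} for $m$ and $|{\cal F}|$,
and let $J$ be the $M\times M$ grid.

Suppose that a bad decoration of $J$ belongs to $\GG$. Since each $F_v$ is connected, we can turn it into a member of $\cal F$ rooted at $v$
by contracting and deleting edges. Let this member be the type of $v$. By Lemma~\ref{lemma-ramsey}, the decoration has a minor $W\circ(F,r)$ for some
$(F,r)\in\cal F$. Keeping one copy of $F$ at each branch set of a model of $J_{F,r}$ in $W$, we obtain $J_{F,r}\circ(F,r)\in\GG$, which is a contradiction.
\end{proof}

Next, we define a planar graph $T$. Start with two vertices $u$ and $v$. For each pair $(\alpha,\beta)\in\{1,\ldots,5\}\times\{6,\ldots,10\}$,
add two adjacent vertices $x$ and $y$, both adjacent to $u$ and $v$, and four vertices with neighborhoods
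$$\{u,v,x\},\qquad \{u,v,y\},\qquad \{u,x,y\}\qquad\text{and}\qquad \{v,x,y\}.$$
These last four vertices are called \emph{sockets}. The graph $T$ has $100$ sockets, and no two of them are adjacent.
To draw $T$, place the first socket, $x$, $y$ and the second socket consecutively on a horizontal line, one pair $(\alpha,\beta)$ after another.
Put $u$ above the line, $v$ below it, and the remaining sockets inside the triangles $uxy$ and $vxy$.

A \emph{plug} in a graph $G$ is a connected set $S$ that is not deletable and satisfies $1\le|N(S)|\le3$.
To \emph{insert} $S$ into a socket $s$, choose an injection $\pi$ from $N(S)$ to the neighborhood of $s$, delete $s$, and add a copy of $G[S]$
together with the edge $a\pi(a')$ for each edge $aa'$ of $G$ with $a\in S$ and $a'\in N(S)$.
The next lemma is in the spirit of the examples of Voigt~\cite{voigt} and of Tuza and Voigt~\cite{tuzvoi}.

\begin{lemma}\label{lemma-plug}
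Every graph obtained from $T$ by inserting a plug into each socket is connected and is not $5$-choosable.
\end{lemma}

\begin{proof}
The graph is connected because $T$ remains connected after its sockets are deleted, and each plug is connected and has a neighbor.

Let $S$ be inserted into a socket $s$, and let $\psi$ assign three distinct colors to the neighbors of $s$. Since $S$ is not deletable,
there are lists of size exactly $5-|N(a)\setminus S|$, for $a\in S$, from which $S$ cannot be colored. Rename the colors in these lists so that they differ
from those of $\psi$, and add to the list of each $a\in S$ the colors that $\psi$ gives to its neighbors outside $S$.
Now all lists on $S$ have size five and $\psi$ does not extend to $S$. We say that these lists \emph{forbid} $\psi$.

Let $L(u)=\{1,\ldots,5\}$ and $L(v)=\{6,\ldots,10\}$. For the vertices belonging to a pair $(\alpha,\beta)$, let
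$L(x)=L(y)=\{\alpha,\beta,11,12,13\}$, and use the four plugs to forbid
\begin{align*}
(u,v,x)&\mapsto(\alpha,\beta,13), & (u,x,y)&\mapsto(\alpha,11,12),\\
(u,v,y)&\mapsto(\alpha,\beta,13), & (v,x,y)&\mapsto(\beta,12,11).
\end{align*}
Suppose that $\vf$ is an $L$-coloring, and consider the vertices $x$ and $y$ belonging to the pair $(\vf(u),\vf(v))$.
They have distinct colors from $\{11,12,13\}$. The two plugs on the left exclude the color $13$, and the two on the right exclude
the remaining possibilities.
\end{proof}

\section{Finding a deletable set}
\label{sec-key}

We need three known results. A \emph{$C$-pocket} in a graph $G$ is a connected set of at most $C$ vertices, each of degree at most $C$ in $G$.
The first result is the planar case of the structural theorem of~\cite{postle}, which builds on~\cite{hyperb}.

\begin{theorem}[Postle~\cite{postle}]\label{thm-pocket}
There exists an integer $C\ge2$ such that in every planar graph $G$, at least $|V(G)|/C$ vertices belong to deletable $C$-pockets.
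\end{theorem}

From now on, $C$ denotes this integer and $\varepsilon=C^{-C-1}$.

\begin{lemma}\label{lemma-growth}
Let $v$ be a vertex of a graph $G$, and let $D_i$ be the set of vertices at distance at most $i$ from $v$.
If $G[D_r]$ is planar and $|D_r|<(1+\varepsilon)^r$, then $D_r$ contains a deletable $C$-pocket of $G$.
\end{lemma}

\begin{proof}
Suppose not, and let $1\le i\le r$. The vertices of $D_{i-1}$ have the same neighbors in $G[D_i]$ as in $G$.
Therefore, every deletable $C$-pocket of $G[D_i]$ intersects $D_i\setminus D_{i-1}$. The $C$-pockets containing a given vertex together cover
at most $1+C+\cdots+C^{C-1}\le C^C$ vertices. By Theorem~\ref{thm-pocket} applied to $G[D_i]$, we have
$|D_i|/C\le C^C(|D_i|-|D_{i-1}|)$, and hence $|D_i|\ge(1+\varepsilon)|D_{i-1}|$. It follows that $|D_r|\ge(1+\varepsilon)^r$, which is a contradiction.
\end{proof}

The second result says that a connected graph of large tree-width that excludes an apex minor can be contracted to a triangulated grid
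with one corner joined to the whole boundary. We state only what we use. Two disjoint sets of vertices are \emph{adjacent} if an edge joins them.

\begin{theorem}[Fomin, Golovach and Thilikos~\cite{fgt}]\label{thm-fgt}
For every apex graph $H$ there exists $c_H$ with the following property. If $K$ is a connected graph with no $H$ minor and $\tw(K)\ge c_Hk$,
then $V(K)$ can be partitioned into connected sets $V_{i,j}$, where $1\le i,j\le k$, so that
\begin{itemize}
\item $V_{i,j}$ and $V_{i',j'}$ are adjacent whenever $|i-i'|+|j-j'|=1$, and
\item if $1<i,j<k$ and $V_{i,j}$ is adjacent to $V_{i',j'}$, then $|i-i'|\le1$ and $|j-j'|\le1$.
\end{itemize}
\end{theorem}

The third result is a weak form of the two paths theorem.

\begin{theorem}[Seymour~\cite{seymour}, Thomassen~\cite{thom80}]\label{thm-two}
Let $t_1,t_2,t_3,t_4$ be distinct vertices of a graph $G$. If $G$ has no two disjoint paths joining $t_1$ to $t_3$ and $t_2$ to $t_4$, then
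there is a set $A\subseteq V(G)\setminus\{t_1,\ldots,t_4\}$ such that $G-A$ is planar and the vertex set $S$ of each component of $G[A]$ satisfies $|N(S)|\le3$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lemma-key}]
Let $b=C^2$, and note that $b>3$. Since $\GG$ is tame, there is an apex graph $H\notin\GG$. Let $h$ be a vertex such that $H-h$ is planar.
Let $J$ be given by Lemma~\ref{lemma-decor}, and consider the planar graph $J^*=J\circ(T,u)$. Its sockets have degree three.
By expanding each vertex of larger degree to a tree, we obtain a planar graph $J'$ of maximum degree at most three that contracts to $J^*$.
Every planar graph is a minor of a large grid, and a minor of maximum degree at most three appears as a subdivision.
Hence we can choose $m\ge|V(H)|$ so that the $m\times m$ grid contains both an $H-h$ minor and a subdivision of $J'$.
Let $M$ be given by Lemma~\ref{lemma-ramsey} for $m$ and $p+2$.

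For $n\ge2$, let $r$ be the least integer with $(1+\varepsilon)^r>n$, and let
$$R=r+5\qquad\text{and}\qquad k=M(2R+1)+2.$$
Since $k=O(\log n)$, there is a constant $c$ such that $c_Hk\le c\log n$ for all $n\ge2$.

Let $G$, $Z$ and $K$ be as in the statement, and let $n=|V(G)|$. Suppose for a contradiction that the required set does not exist.
Apply Theorem~\ref{thm-fgt} to $K$, and call the sets $V_{i,j}$ \emph{cells}. Divide the cells with $1<i,j<k$ into an $M\times M$ array
of squares of side $2R+1$. The union of the cells of one square is a \emph{tile}. Each tile is connected, and consecutive tiles in a row or a column are adjacent.

Let us examine one tile that has no neighbor in $Z$. Its vertices have the same neighbors in $K$ as in $G$.
Index its cells by the pairs $(x,y)$ with $|x|,|y|\le R$. For $0\le\rho\le R$, \emph{ring $\rho$} is the union of the cells with $\max(|x|,|y|)=\rho$.
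Each ring is connected, and it separates the rings with smaller indices from the rest of $G$.
The \emph{core} of the tile is the union of rings $0,\ldots,r$.

Split ring $R$ into four \emph{sides} $T_1$, $T_2$, $T_3$ and $T_4$, namely the top, right, bottom and left one, giving each side the corner cell at its clockwise end.
The sides are connected, consecutive sides are adjacent, and each side is adjacent to the next tile in its direction, if there is one.
Let $K^+$ be obtained from the subgraph induced by the tile by contracting each side $T_i$ to a vertex $t_i$.
The \emph{$i$-th spoke} consists of $t_i$ and of the cells of rings $r+1,\ldots,r+4$ that lie on the half-axis pointing towards $T_i$.
The four spokes are disjoint connected sets in $K^+$, and each of them intersects all these four rings.

A \emph{flap} of the tile is a connected set $S$ that intersects the core, is contained in rings $0,\ldots,r+3$, and satisfies $|N_G(S)|\le3$.
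Since $K$ is connected, a flap has at least one neighbor. No flap is deletable, as otherwise it would be the required set. Thus every flap is a plug.

\begin{claim}\label{cl-confine}
Let $I\subseteq\{1,2,3,4\}$ and let $Y\subseteq V(K^+)$ with $|Y|<|I|$. Let $S$ be a connected set in $K^+$ that intersects the core and contains none
of $t_1,\ldots,t_4$. If $N_{K^+}(S)\subseteq Y\cup\{t_j:j\notin I\}$, then $S$ is a flap and $N_G(S)\subseteq Y$.
\end{claim}

Indeed, $Y$ is disjoint from the $i$-th spoke for some $i\in I$, and from ring $\rho$ for some $\rho\in\{r+1,\ldots,r+4\}$.
The union of this spoke and this ring is connected, avoids $N_{K^+}(S)$, and contains the vertex $t_i\notin S$. Hence it is disjoint from $S$.
Since $S$ is connected and intersects the core, it lies in the rings with indices less than $\rho$. Its neighbors then lie in rings $0,\ldots,r+4$,
and so $N_G(S)=N_{K^+}(S)\subseteq Y$. This proves the claim.

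We say that the tile is \emph{crossed} if $K^+$ has disjoint paths from $t_1$ to $t_3$ and from $t_2$ to $t_4$.

\begin{claim}\label{cl-flap}
If the tile is not crossed, then it has a flap.
\end{claim}

To see this, let $A$ be the set given by Theorem~\ref{thm-two} for $K^+$. Suppose that $A$ is disjoint from the core. Then the core induces a planar graph.
The core contains all vertices at distance at most $r$ in $G$ from a vertex of ring $0$, and there are at most $n<(1+\varepsilon)^r$ of them.
By Lemma~\ref{lemma-growth}, it contains a deletable $C$-pocket of $G$. This pocket has at most $C^2=b$ neighbors, none of them in $Z$, contrary to our assumption.
Therefore, the vertex set $S$ of some component of $K^+[A]$ intersects the core. By Claim~\ref{cl-confine} with $I=\{1,2,3,4\}$ and $Y=N_{K^+}(S)$, it is a flap.

\begin{claim}\label{cl-link}
Let $S$ be a flap of the tile with $|N_G(S)|$ minimum, and let $I\subset\{1,2,3,4\}$ have size three. Then the tile contains pairwise disjoint connected sets
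$P_i\supseteq T_i$ for $i\in I$, all disjoint from $S$, such that each of them contains at most one vertex of $N_G(S)$ and their union contains $N_G(S)$.
\end{claim}

Let $j$ be the index that is not in $I$. It suffices to find $|N_G(S)|$ disjoint paths from $N_G(S)$ to $\{t_i:i\in I\}$ in $K^+-S-t_j$, each meeting the latter set only at its end.
We can then expand the vertices $t_i$ back to the sides, and set $P_i=T_i$ if no path ends in $t_i$.
If these paths do not exist, then by Menger's theorem, there is a set $Y$ of vertices of $K^+-S-t_j$ with $|Y|<|N_G(S)|\le3$ that meets every path between the two sets in this graph.
Let $S'$ be the vertex set of the component of $K^+-Y-t_j$ that contains $S$. By the choice of $Y$, the set $S'$ contains none of $t_1,\ldots,t_4$.
By Claim~\ref{cl-confine}, it is a flap with at most $|Y|$ neighbors. This contradicts the choice of $S$ and proves the claim.

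\medskip

We now give each tile one of at most $p+2$ types. If the tile has a neighbor in $Z$, its type is one such neighbor.
Otherwise, its type records whether it is crossed. Regard the tiles as the vertices of the $M\times M$ grid. By Lemma~\ref{lemma-ramsey}, this grid contains
a subdivision of the $m\times m$ grid whose branch vertices, which we call \emph{branch tiles}, have the same type. We distinguish three cases.

\begin{itemize}
\item Suppose that \textbf{all branch tiles are adjacent to a vertex $z\in Z$}. Contracting the tiles and the subdivided edges, we find as a minor of $G$ the $m\times m$ grid
together with a vertex adjacent to all its vertices. Hence $H$ is a minor of $G$, which is a contradiction.

\item Suppose that \textbf{all branch tiles are crossed}. Each of them contains two disjoint connected sets, a \emph{vertical} one containing $T_1\cup T_3$
and a \emph{horizontal} one containing $T_2\cup T_4$. For each row of the subdivided grid, take the union of the horizontal sets of its branch tiles
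and of the tiles that subdivide its edges. Do the same for each column, using the vertical sets. These $2m$ sets are pairwise disjoint, and they are connected by the last
assertion of Lemma~\ref{lemma-ramsey}. Each row set is adjacent to each column set, since $T_1$ is adjacent to $T_2$ in their common branch tile.
Thus $G$ has a $K_{m,m}$ minor, and hence a $K_m$ minor. Since $m\ge|V(H)|$, this is again a contradiction.

\item Finally, suppose that \textbf{no branch tile is crossed or has a neighbor in $Z$}. By Claim~\ref{cl-flap}, each branch tile has a flap.
By the choice of $m$, the grid of tiles contains a subdivision of $J'$ in which every socket is represented by a branch tile.
For each vertex $a$ of $J^*$ that is not a socket, let $U_a$ be the union of the tiles representing the vertices of $J'$ that contract to $a$.
Every edge of $J'$ has an end that is not a socket. Choose one such end, and add the tiles subdividing the edge to the set $U_a$ containing that end.
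The sets $U_a$ are disjoint and connected, and they form a model of the graph obtained from $J^*$ by deleting the sockets.

Consider a socket $s$. The subdivision leaves its tile through three sides $T_i$, $i\in I$. These sides are adjacent to the sets $U_{a_i}$, where
$a_i$, $i\in I$, are the three neighbors of $s$ in $J^*$. Let $S_s$ be a flap of this tile with fewest neighbors, and add each set $P_i$ given by Claim~\ref{cl-link} to $U_{a_i}$.
After this has been done for all sockets, the sets $U_a$ are still disjoint and connected, and they avoid the sets $S_s$. Moreover, the vertices of $N_G(S_s)$ lie in pairwise
distinct sets $U_a$ with $a$ adjacent to $s$.

Contract each set $U_a$ to a vertex, keep the sets $S_s$, and delete the vertices and edges that are not needed. We obtain $J^*$ with the plug $S_s$
inserted into each socket $s$. By Lemma~\ref{lemma-plug}, this minor of $G$ is a bad decoration of $J$, contrary to the choice of $J$.
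\end{itemize}

All three cases lead to a contradiction, and so Lemma~\ref{lemma-key} holds.
\end{proof}

This completes the proof of Theorem~\ref{thm-precol} as well, and the other two theorems follow.

\begin{proof}[Proof of Theorem~\ref{thm-crit}]
The wild case is contained in Lemma~\ref{lemma-wild}. Suppose that $\GG$ is tame and $G\in\GG$ is critical. Then $G$ is connected.
It has no deletable set $S$, since a coloring of $G-S$ would extend to $G$. Lemma~\ref{lemma-key} with $Z=\emptyset$ and $K=G$ gives $\tw(G)\le c\log|V(G)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
If $\GG$ is tame, apply Theorem~\ref{thm-precol} with $p=0$. If $\GG$ is wild, apply Lemma~\ref{lemma-wild}.
\end{proof}

\end{document}
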